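# On the realizability of immersed circles by plane real rational curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is $\exists\mathbb R$-complete to decide whether a generic immersed circle in $\mathbb{RP}^2$ is isotopic to a real rational nodal curve of a given degree $d$. The problem remains $\exists\mathbb R$-hard if an error of $d^{1-\varepsilon}$ in the degree is allowed, and also for closed curves in $\mathbb R^2$. For every large $d$ we construct a real pseudoholomorphic rational nodal curve of degree $d$ whose real locus cannot be drawn on any algebraic curve of degree at most $\frac{10}{9}d-216$. Every finite polyhedron is a homotopy retract of the space of marked rational curves of some degree and isotopy type.

## §1. Introduction

Hilbert's 16th problem has a natural counterpart for rational curves: to describe the isotopy types of generic real rational curves of degree $d$ in $\mathbb{RP}^2$. Such a curve has $(d-1)(d-2)/2$ nodes, and its real locus consists of an immersed circle and finitely many isolated points. The case $d\le4$ is classical, and the case $d=5$ was settled by Itenberg, Mikhalkin and Rau [10]. Two questions arise in arbitrary degree. Is there an efficient criterion of realizability? Is the answer the same, at least approximately, for algebraic and for pseudoholomorphic curves?

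Over $\mathbb C$ the two categories do not differ: by Barraud's theorem [1], a rational nodal pseudoholomorphic curve is isotopic to an algebraic one. Over $\mathbb R$, a non-stretchable arrangement of pseudolines gives a reducible pseudoholomorphic curve which is algebraically unrealizable [7, §1]. Orevkov [12] found non-singular curves with algebraically unrealizable complex orientations; see [12, §2] for a survey of other examples. Irreducible non-algebraic curves with singularities worse than nodes are discussed in [8].

We answer both questions in the negative (the first one unless $\mathrm P=\exists\mathbb R$). Here $\exists\mathbb R$ is the class of problems which reduce in polynomial time to the solvability of a system of polynomial equations and inequalities over $\mathbb R$. It contains NP; see [15]. More precisely, we show that:

- realizability by a real rational nodal curve of degree $d$ is $\exists\mathbb R$-complete, even for immersed circles with $(d-1)(d-2)/2$ crossings which are known to be pseudoholomorphically realizable (Theorem 2);
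- the algebraic degree needed for such a circle can exceed the pseudoholomorphic one by a positive proportion, even if algebraic curves of any genus, with any singularities and any extra components, are allowed (Theorem 3);
- the hardness persists for closed curves in the affine plane (Theorem 4);
- the spaces of realizations satisfy a form of Mnëv's universality (Theorem 5).

Thus no list of restrictions checkable in polynomial time can be complete unless $\mathrm{NP}=\mathrm{coNP}$. Likewise, no construction with polynomially checkable combinatorial input can be complete unless $\mathrm{NP}=\exists\mathbb R$.

The closest earlier result known to us is due to Erickson [5]. He proved that it is $\exists\mathbb R$-complete to decide whether a closed plane curve is isotopic to a polygon with a given number of vertices. Like him, we join the pseudolines of an arrangement into one closed curve and use Mnëv's theorem [11], [16]. A polygon, however, comes with straight pieces, whereas an irreducible algebraic curve of degree $d>1$ contains none. We therefore surround each pseudoline by two thick walls and use Bezout's theorem to trap an auxiliary line between them. These auxiliary lines must obey the theorems of Menelaus and Pappus. The use of multiple copies to make a wall expensive to cross is reminiscent of Bienstock's reduction for rectilinear crossing numbers [2].

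Our method needs crossings, and it says nothing about non-singular curves.

## §2. Construction of the diagrams $\Gamma(\mathcal A,d)$

A *diagram* is the image of an immersion $S^1\to\mathbb{RP}^2$ whose only multiple points are transverse double points (*crossings*). Two subsets of $\mathbb{RP}^2$ are *isotopic* if a homeomorphism of $\mathbb{RP}^2$ takes one to the other; any such homeomorphism is isotopic to the identity. A real curve $A$ *realizes* a diagram $\Gamma$ if its real locus $\mathbb RA$ is isotopic to $\Gamma$. A *real pseudoholomorphic curve* is a conjugation-invariant $J$-holomorphic curve in $\mathbb{CP}^2$, where $J$ is tamed by the Fubini–Study form and is anti-invariant under the conjugation.

An *arrangement* is a finite set of one-sided embedded circles (*pseudolines*) in $\mathbb{RP}^2$ such that any two meet at exactly one point, where they cross, and no three have a common point. It is *stretchable* if it is isotopic to a union of lines.

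**Theorem 1.** *Given an arrangement $\mathcal A$ of $n\ge3$ pseudolines and an integer $d\ge2n$, one can construct in time polynomial in $d$ a diagram $\Gamma=\Gamma(\mathcal A,d)$ with $(d-1)(d-2)/2$ crossings which has the following properties.*

*(a) $\Gamma$ is realized by a real pseudoholomorphic rational nodal curve of degree $d$.*

*(b) If $\mathcal A$ is stretchable, then $\Gamma$ is realized by a real algebraic rational nodal curve of degree $d$.*

*(c) If $\mathcal A$ is not stretchable, then any real algebraic curve whose real locus contains a set isotopic to $\Gamma$ has degree greater than $d+d/n-24n$.*

Part (c) is proved in §3.

*Proof of (a) and (b).*

*Step 1. Cabling.* Let $\Lambda$ be a pseudoline of an arrangement, and let $c\in\Lambda$ be a point which is not a crossing. Take a thin Möbius band $N$ around $\Lambda$. Let $B\subset N$ be a short piece of the band around $c$, disjoint from the other pseudolines; we call it the *box*. Replace $\Lambda$ by $k$ strands in the interior of $N$. Outside $B$ the strands are parallel to $\Lambda$. Inside $B$ they are arranged as the lines
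$$y=jx-j^2,\qquad j=1,\dots,k,$$
with the $x$-axis running along $\Lambda$. These lines cross pairwise and have no triple points. Since their order is reversed in $B$, each strand closes up after one turn. We get a new arrangement, called a *$k$-cabling*. Its isotopy type depends only on $k$, on the edge containing $c$, and on the directions of the two axes in the box.

Cabling preserves stretchability. Indeed, suppose that the arrangement is straight. Choose affine coordinates centered at $c$, with $\Lambda=\{y=0\}$ and with the prescribed directions of the axes. Then the cabling is realized by the lines
$$y=\varepsilon(jx-\varepsilon j^2),\qquad j=1,\dots,k,\qquad 0<\varepsilon\ll1. \tag{1}$$

*Step 2. The diagram.* Let $\mathcal A=\{\Lambda_1,\dots,\Lambda_n\}$. Choose a pseudoline $\Lambda_0$ such that $\mathcal A\cup\{\Lambda_0\}$ is isotopic to a $2$-cabling of $\mathcal A$ along $\Lambda_1$. Let $R$ be the closed disk complementary to a thin band around $\Lambda_0$. It contains all crossings of $\mathcal A$ and meets each $\Lambda_i$ in an arc $\alpha_i$. Denote the ends of $\alpha_i$ by $p_i$ and $q_i$. The pseudoline $\Lambda_0$ will not be a part of the diagram.

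Put $m=2n$ and $w=\lfloor d/m\rfloor$, and write $d=w_1+\dots+w_m$ with all $w_k\ge w$. We perform four operations.

(i) Apply a $2$-cabling to each $\Lambda_i$, in a thin band $M_i$ and with the box outside $R$. We call the two new pseudolines the *twins* of $\Lambda_i$, and we place them so that $\alpha_i$ runs between them.

(ii) Number the resulting pseudolines by $k=1,\dots,m$, and apply a $w_k$-cabling to the $k$-th one in a band $N_k$. The bands are taken so thin that any two meet in a quadrilateral and no three meet. We also require that the bands of the twins of $\Lambda_i$ lie in $M_i\setminus\alpha_i$, and that each box avoids the other bands. This gives an arrangement $\mathcal B$ of $d$ pseudolines.

(iii) In the box of $N_k$, smooth the $w_k-1$ crossings on the strand $j=1$. At each of them, join the left sector to the right one, that is, join the two sectors which lie between the strands. Let $K_k\subset N_k$ be the resulting curve, and put $\Gamma_0=K_1\cup\dots\cup K_m$.

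(iv) For each $k=2,\dots,m$, smooth one crossing of $K_1$ with $K_k$ in either way, inside a small *joining disk* in the interior of $N_1\cap N_k$. The result is $\Gamma$.

The $d-1$ smoothed crossings form a spanning tree of the complete graph whose vertices are the members of $\mathcal B$. Smoothing a crossing of two different immersed circles turns them into one. Hence $\Gamma$ is a diagram, and it has $\binom d2-(d-1)=(d-1)(d-2)/2$ crossings. All the operations are combinatorial and take polynomial time.

*Step 3. Algebraic realization.* We use Brusotti's theorem [4]. It says that a real plane curve with only ordinary nodes, reducible or not, has arbitrarily small real deformations of the same degree which smooth any chosen real nodes in any chosen ways and preserve all the other nodes.

If $\mathcal A$ is stretchable, then so is $\mathcal B$ by Step 1. Apply Brusotti's theorem to the corresponding $d$ lines and to the smoothings (iii) and (iv). We get a nodal curve which realizes $\Gamma$. Its normalization is a connected sum of $d$ spheres along a tree, so the curve is irreducible and rational. This proves (b).

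*Step 4. Pseudoholomorphic realization.* We first complexify $\mathcal B$; cf. [7, §1] and [14]. Any arrangement is isotopic to a wiring diagram [9]. So we may assume that the members of $\mathcal B$ are the closures of the graphs $y=a_jx+g_j(x)$, where the $a_j$ are distinct and the $g_j$ are smooth with compact support. Two graphs cross only once, so the one with the greater $a_j$ passes from below to above. We may therefore also assume that $g_j$ and $g_l$ are constant near the crossing of the $j$-th and $l$-th graphs.

Let $\chi$ be an even cut-off function equal to $1$ near $0$. Let $S_j\subset\mathbb{CP}^2$ be the closure of the graph of
$$F_j(x+it)=\varepsilon\bigl(a_j(x+it)+\chi(t)g_j(x)\bigr).$$
It is a conjugation-invariant sphere. For small $\varepsilon>0$ it is $C^1$-close to the line $y=0$, and hence symplectic of degree $1$. We have $\operatorname{Im}(F_j-F_l)=\varepsilon(a_j-a_l)t$, and the points at infinity are distinct. Thus $S_j$ and $S_l$ meet only at their real crossing. Near this point they coincide with complex lines $\ell_j=0$ and $\ell_l=0$ defined over $\mathbb R$.

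Near each of the $d-1$ chosen crossings, replace $\ell_j\ell_l=0$ by $\ell_j\ell_l=\eta\psi$. Here $\psi$ is a conjugation-invariant real cut-off function equal to $1$ near the crossing, and $\eta$ is a small real number whose sign gives the required smoothing. The new surface is complex where $\psi=1$, and is $C^1$-close to the old one elsewhere. So it is an invariant immersed symplectic sphere of degree $d$, complex near its nodes, with real locus isotopic to $\Gamma$. Such a surface is $J$-holomorphic for a suitable tame anti-invariant $J$; see [12, §1]. This proves (a). $\square$

## §3. Algebraic non-realizability of $\Gamma(\mathcal A,d)$ for non-stretchable $\mathcal A$

We work on the double covering $S^2\to\mathbb{RP}^2$ and write $\tilde Z$ for the full preimage of a set $Z$. Fix one of the two lifts of the disk $R$. The lifts of $\alpha_i,p_i,q_i$ which lie in it are denoted by the same letters.

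We say that closed disks $U_1,\dots,U_n\subset S^2$ are *corridors* if:

- $\alpha_i\subset U_i$, and $p_i,q_i\notin U_j$ for $j\ne i$;
- each $U_i\cap U_j$ is path-connected;
- no three of the disks have a common point.

**Lemma 1.** *Let $U_1,\dots,U_n$ be corridors, let $\varphi$ be a homeomorphism of $\mathbb{RP}^2$, and let $\tilde\varphi$ be a lift of it. Suppose that, for each $i$, the shorter arc $\sigma_i$ of the great circle from $\tilde\varphi(p_i)$ to $\tilde\varphi(q_i)$ lies in $\tilde\varphi(U_i)$. Then the lines through $\varphi(p_i)$ and $\varphi(q_i)$ form an arrangement isotopic to $\mathcal A$, with the numbering preserved.*

*Proof.* Transporting all objects by $\tilde\varphi$, we may assume that $\tilde\varphi=\mathrm{id}$. The paths $\sigma_i$ and $\alpha_i$ are homotopic in $U_i$ with fixed ends, and $U_i$ does not contain the ends of the other paths. Hence the intersection numbers satisfy $\sigma_i\cdot\sigma_j=\alpha_i\cdot\alpha_j=\pm1$.

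So $\sigma_i$ meets $\sigma_j$. They cannot lie on one great circle, because then one of them would contain an end of the other. Being shorter than half-circles, they meet at a single point $x_{ij}$, transversally. The sign of this crossing is that of the crossing $a_{ij}=\alpha_i\cap\alpha_j$. The points $x_{ij}$ are distinct since no three corridors meet.

Let $i,j,k$ be distinct. Join $x_{ik}$ to $a_{ik}$ by a path in $U_i\cap U_k$; this path avoids $U_j$. The same homotopy argument gives
$$\sigma_i[p_i,x_{ik}]\cdot\sigma_j=\alpha_i[p_i,a_{ik}]\cdot\alpha_j .$$
Thus $x_{ij}$ precedes $x_{ik}$ on $\sigma_i$ if and only if $a_{ij}$ precedes $a_{ik}$ on $\alpha_i$.

The great circle containing $\sigma_i$ meets the other ones first at the points $x_{ij}$, and then at the points $-x_{ij}$ in the same order and with the opposite signs. The same holds for $\tilde\Lambda_i$ and the points $\pm a_{ij}$. So the union of the great circles and the union of the $\tilde\Lambda_i$ are isomorphic connected graphs on $S^2$, with the same cyclic orders of edges at the vertices. The isomorphism commutes with the antipodal map. The faces are disks, which this map permutes freely, so the isomorphism extends to an equivariant homeomorphism of $S^2$. $\square$

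**Proposition 1.** *Let $\Gamma=\Gamma(\mathcal A,d)$, and let $A$ be a real algebraic curve of degree*
$$D<d+2w-12(m-1).$$
*Let $\varphi$ be a homeomorphism of $\mathbb{RP}^2$ such that $\varphi(\Gamma)\subset\mathbb RA$ and $\varphi(p_i)\notin\mathbb RA$ for all $i$. Then the lines $L_i$ through $\varphi(p_i)$ and $\varphi(q_i)$ form an arrangement isotopic to $\mathcal A$, with the numbering preserved.*

*Proof.* Again we assume that $\varphi=\mathrm{id}$.

*Step 1. Distances.* For $a,b\in S^2\setminus\tilde\Gamma$, let $\delta(a,b)$ be the distance, in the dual graph of $\tilde\Gamma$, between the faces containing $a$ and $b$. We bound it from below.

The annulus $\tilde N_k$ has two complementary disks; call one of them positive and the other negative. The preimage of each of the $w_k$ pseudolines of $\mathcal B$ in $N_k$ divides $S^2$ into a positive and a negative side. Consider the function equal to $\pm\frac12$ on these sides, and let $h_k$ be the sum of these $w_k$ functions.

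Each smoothing in (iii) joins two sectors on which $h_k$ has the same value. So $h_k$ induces a locally constant function on $S^2\setminus\tilde K_k$, which jumps by $1$ across each edge. It equals $\pm w_k/2$ on the two complementary disks of $\tilde N_k$ and near their boundaries. These two disks are exchanged by the antipodal map.

Crossing an edge of $\tilde\Gamma_0$ changes exactly one of the $h_k$, and changes it by $1$. Hence the distance in the dual graph of $\tilde\Gamma_0$ is at least $\sum_k|h_k(a)-h_k(b)|$.

Up to multiple edges, the dual graph of $\tilde\Gamma$ is obtained from that of $\tilde\Gamma_0$ by identifying $2(m-1)$ pairs of vertices, each pair being at distance at most $2$. One such identification decreases any distance by at most $2$, because a shortest path visits the new vertex at most once. Therefore
$$\delta(a,b)\ \ge\ \sum_{k=1}^m|h_k(a)-h_k(b)|-4(m-1) \tag{2}$$
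whenever $a$ and $b$ lie outside the preimages of the joining disks.

*Step 2. Bezout's theorem.* The line $L_i$ is not a component of $A$, since $p_i\notin\mathbb RA$. Each crossing of $\Gamma$ is a singular point of $A$, so a line through it meets $A$ there with multiplicity at least $2$. Any two faces adjacent to a crossing are at distance at most $2$. Hence an arc of $L_i$ which lifts to a path from $a$ to $b$ meets $A$ at least $\delta(a,b)$ times, counted with multiplicities.

*Step 3. The corridors.* Let $N_k$ and $N_l$ be the bands of the twins of $\Lambda_i$. Let $H_k$ be the union of $\tilde N_k$ with its complementary disk which contains $\alpha_i$, and define $H_l$ in the same way. Put $U_i=H_k\cap H_l$.

This is a thin digon. It runs along the half of $\tilde M_i$ which contains $\alpha_i$, from one lift of the box of $M_i$ to the other. For $j\ne i$, it meets only one of the two components of $\tilde M_i\cap\tilde M_j$, namely the one around $\alpha_i\cap\alpha_j$. There $U_i$ and $U_j$ cross in a quadrilateral. Thus $U_1,\dots,U_n$ are corridors.

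*Step 4. The auxiliary lines stay in the corridors.* Write $p=p_i$ and $q=q_i$. Let $\sigma_i$ be the shorter arc of the great circle from $p$ to $q$, and suppose that $\sigma_i\not\subset U_i$. Then $\sigma_i$ meets $\partial H_k$ or $\partial H_l$, say $\partial H_k$. The joining disks are disjoint from the boundaries of the bands. So, near the meeting point, we can choose $r\in\sigma_i\setminus\tilde\Gamma$ outside their preimages and such that
$$h_k(r)=-h_k(p)=-h_k(q)=\pm w_k/2 .$$

Continue $\sigma_i$ to a half-circle, which passes successively through $p,r,q,-p$. It covers $L_i$ once. Along this sequence of four points the variation of $h_k$ equals $3w_k$. For $j\ne k$ the variation of $h_j$ is at least $|h_j(p)-h_j(-p)|=w_j$, because $p$ lies outside all the bands. By Step 2 and (2),
$$D\ \ge\ \delta(p,r)+\delta(r,q)+\delta(q,-p)\ \ge\ d+2w_k-12(m-1).$$
This contradicts the hypothesis. Hence $\sigma_i\subset U_i$ for all $i$, and Lemma 1 applies. $\square$

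*Proof of Theorem 1(c).* Let $\varphi(\Gamma)\subset\mathbb RA$. The set $\mathbb RA$ is nowhere dense, so after a change of $\varphi$ near the points $p_i$ we have $\varphi(p_i)\notin\mathbb RA$. Since $\mathcal A$ is not stretchable, Proposition 1 gives
$$\deg A\ \ge\ d+2\lfloor d/2n\rfloor-24n+12\ >\ d+d/n-24n. \qquad\square$$

## §4. Complexity and the degree gap

In this section a diagram is given as a subcomplex of a triangulation of $\mathbb{RP}^2$, and $d$ is written in unary. We use Mnëv's theorem in the following form: it is $\exists\mathbb R$-complete to decide whether an arrangement, in the sense of §2, is stretchable [11], [16]; see also [15].

**Theorem 2.** *(a) It is $\exists\mathbb R$-complete to decide whether a given diagram is realized by a real rational nodal curve of a given degree $d$.*

*(b) Fix $\varepsilon>0$. Consider diagrams with $(d-1)(d-2)/2$ crossings which are realized by real pseudoholomorphic rational nodal curves of degree $d$. For such diagrams it is $\exists\mathbb R$-hard to distinguish between the following two cases:*

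- *the diagram is realized by a real algebraic rational nodal curve of degree $d$;*
- *no real algebraic curve of degree at most $d+d^{1-\varepsilon}$ contains a set isotopic to the diagram.*

*Proof.* Fix an integer $k\ge\max(6,2/\varepsilon)$. To an arrangement $\mathcal A$ of $n\ge3$ pseudolines we assign $\Gamma(\mathcal A,d)$ with $d=n^k$. Then
$$d/n-24n\ \ge\ n^{k-2}\ \ge\ d^{1-\varepsilon}.$$
So Theorem 1 implies (b), and hence the hardness in (a).

It remains to show that the problem in (a) belongs to $\exists\mathbb R$. By [6], it is enough to give a certificate consisting of real numbers which can be verified by polynomially many arithmetic operations and comparisons. The cases $d\le2$ are trivial. For $d\ge3$ the certificate consists of:

- three real binary forms of degree $d$, which define a map $f:\mathbb{CP}^1\to\mathbb{CP}^2$;
- $(d-1)(d-2)/2$ pairs of complex parameter values, corresponding to the nodes;
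- a real line $L$ which meets $f(\mathbb{RP}^1)$, transversally and away from the nodes, and the real parameter values of the intersection points.

We check that the pairs give distinct points of $\mathbb{CP}^2$, each with two transverse immersed branches. The image $A$ of $f$ is irreducible of degree at most $d$. By the genus formula it then has degree exactly $d$, these points are ordinary nodes, and there are no other singularities. Next we check that each real node has real parameter values, so that $\mathbb RA=f(\mathbb{RP}^1)$. The conditions on $L$ are checked directly, and the completeness of the list of its intersection points is checked by Sturm's theorem.

The graph $\mathbb RA\cup L$ is connected and its faces are disks. Its embedding is determined by the order of the listed real parameter values, by the order of the points on $L$, and by the cyclic orders of the tangent directions at the vertices. All these are found by comparisons. Erasing $L$, we obtain a combinatorial description of $(\mathbb{RP}^2,\mathbb RA)$. Finally we test whether it is isomorphic to the given one. This takes polynomial time, since an isomorphism of connected embedded graphs is determined by the image of one flag. $\square$

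**Theorem 3.** *For any $d\ge18$ there is a real pseudoholomorphic rational curve of degree $d$ with the following properties. All its singular points are real nodes with real branches. Its real locus is not isotopic to a subset of any real algebraic curve of degree at most $\frac{10}{9}d-216$.*

*Proof.* Apply Theorem 1 to Ringel's non-stretchable arrangement of nine pseudolines [13], which is a perturbation of the Pappus configuration. $\square$

## §5. Closed curves in the affine plane

The diagrams of §2 are built from one-sided curves. To get diagrams in $\mathbb R^2$, we replace each pair of twins by a thin oval. One more oval is needed to prevent the auxiliary lines from going around the thin ones.

**Theorem 4.** *Let $\mathcal A$ be an arrangement of $n\ge3$ pseudolines, let $w>2n(n+3)$ be an integer, and put $d=(4n+2)w$. One can construct in time polynomial in $d$ a diagram $\Gamma'\subset\mathbb R^2$ with the following properties.*

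*(a) If $\mathcal A$ is stretchable, then $\Gamma'$ is isotopic in $\mathbb R^2$ to the real locus of a real rational nodal curve of degree $d$ without real points at infinity.*

*(b) Otherwise, no real algebraic curve of degree at most $d+w$ contains a set isotopic to $\Gamma'$ in $\mathbb{RP}^2$.*

*In particular, the realizability of closed plane curves by rational curves of a given degree is $\exists\mathbb R$-hard.*

*Proof.*

*Step 1. The diagram.* Let $\Lambda_0,R,\alpha_i,p_i,q_i$ be as in §2, and identify $\mathbb{RP}^2\setminus\Lambda_0$ with $\mathbb R^2$. Let $E_0$ be the boundary of a slightly enlarged copy of $R$. For $i\ge1$, let $E_i$ be the boundary of a thin neighborhood of an arc of $\Lambda_i$ which extends beyond $E_0$ at both ends.

For $k=0,\dots,n$, take a very thin annulus around $E_k$. Write it as $U_k\setminus V_k$, where $U_k$ is a closed disk and $V_k$ is an open one. Then $\alpha_i\subset V_0\cap V_i$, the union $U=U_0\cup\dots\cup U_n$ is a disk, and $U_1,\dots,U_n$ lift to corridors.

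Consider $s$ unit circles with centers $(0,j\varepsilon)$, $j=1,\dots,s$, where $\varepsilon$ is small. Orient them counterclockwise. They have no real triple points, and their crossings form two clusters near $(\pm1,0)$. Smooth, according to the orientations, the $s-1$ crossings of the first circle which are near $(1,0)$. We call the result an *$s$-coil*.

Put $w_0=(n+1)w$ and $w_1=\dots=w_n=w$, so that $d=2\sum w_k$. Draw a $w_k$-coil in the $k$-th annulus. For $k\ge1$ place its clusters at the two tips of $E_k$. For $k=0$ place them in two opposite unbounded cells of $\mathcal A$. Finally, for each $i\ge1$, smooth one crossing of the $0$-th coil with the $i$-th one, in a small joining disk interior to both annuli. The result is $\Gamma'$.

*Step 2. Proof of (a).* If $\mathcal A$ is stretchable, then so is its cabling $\mathcal A\cup\{\Lambda_0\}$. Hence we may assume that the $\Lambda_i$ are lines in $\mathbb R^2$, that $E_0$ is a large circle, and that the other $E_i$ are thin ellipses. Before smoothing, each coil is then realized by an affine image of its model circles.

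After a small generic perturbation, the $d/2$ conics so obtained form a curve with only ordinary nodes in $\mathbb{CP}^2$. The crossings to be smoothed form a spanning tree on the set of conics. Brusotti's theorem gives the required rational curve. It has no isolated real points, because the non-real nodes remain non-real.

*Step 3. Proof of (b).* Suppose that a curve $A$ of degree $D\le d+w$ contains a copy of $\Gamma'$. As in §3, we identify $\Gamma'$ with this copy and assume that $p_i\notin\mathbb RA$.

Let $h_k$ be the winding number with respect to the $k$-th coil. It equals $w_k$ on $V_k$, and it vanishes outside $U_k$ and near $\partial U_k$. Let $\delta$ be the distance in the dual graph of $\Gamma'$ in $\mathbb{RP}^2$. The proof of (2) gives, for $a$ and $b$ outside the joining disks,
$$\delta(a,b)\ \ge\ \sum_{k=0}^n|h_k(a)-h_k(b)|-2n. \tag{3}$$

The line $L_i$ through $p_i$ and $q_i$ is not contractible, so it contains a point $t\notin U$. Let $\sigma_i$ be the arc of $L_i$ between $p_i$ and $q_i$ which does not contain $t$. All the points chosen below are taken outside $\Gamma'$ and outside the joining disks.

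Suppose that $\sigma_i\not\subset U_0$. Choose $r\in\sigma_i$ with $h_0(r)=0$. The variation of $h_0$ along the cycle $p_i,r,q_i,t$ is $4w_0=d+2w$. By (3) and Bezout's theorem, $D\ge d+2w-8n>d+w$, which is impossible.

Thus $\sigma_i\subset U_0$. For each $j\ge1$ with $j\ne i$, the arc $\Lambda_j\cap U_0$ lies in $V_j$ and separates $p_i$ from $q_i$ in $U_0$. Hence $\sigma_i$ contains a point $r_j\in V_j$.

Suppose now that $\sigma_i\not\subset U_i$. Choose $r\in\sigma_i$ with $h_i(r)=0$. The points $p_i,q_i,t,r$ and the $r_j$ divide $L_i$ into at most $n+3$ arcs. Along this cycle the variation of $h_0$ is at least $2w_0$, that of $h_i$ is at least $4w$, and that of each other $h_j$ is at least $2w$. Therefore
$$D\ \ge\ d+2w-2n(n+3)\ >\ d+w,$$
which is again impossible.

So $\sigma_i\subset U_i$ for all $i$. A proper subarc of a line lifts to an arc shorter than a half-circle. By Lemma 1, $\mathcal A$ is stretchable. $\square$

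## §6. Spaces of realizations

Let $A$ realize $\Gamma$. A *marking* of $A$ is an isotopy class of homeomorphisms of pairs $(\mathbb{RP}^2,\Gamma)\to(\mathbb{RP}^2,\mathbb RA)$. Let $X(\Gamma,d)$ be the space of marked real rational nodal curves of degree $d$ which realize $\Gamma$. It is a finite covering of the manifold of unmarked ones, whose components are the rigid isotopy classes.

**Theorem 5.** *For any finite polyhedron $P$ there exist a diagram $\Gamma$, a degree $d$, and maps $P\to X(\Gamma,d)\to P$ whose composition is homotopic to the identity.*

*Proof.* Let $Y(\mathcal A)$ be the space of $n$-tuples of lines which are isotopic to $\mathcal A$ with the numbering preserved. It is open in the space of all $n$-tuples. For $n\ge4$ it is the product of $PGL_3(\mathbb R)$ and the quotient by this group. By Mnëv's theorem [11], [3, §8.6], we can choose $\mathcal A$ with $n\ge4$ so that this quotient is homotopy equivalent to $P$. We get a map $\iota:P\to Y(\mathcal A)$ which has a left homotopy inverse.

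Put $d=24n^2$, $\Gamma=\Gamma(\mathcal A,d)$ and $X=X(\Gamma,d)$. It suffices to construct maps $s:P\to X$ and $\rho:X\to Y(\mathcal A)$ with $\rho\circ s\simeq\iota$.

*Step 1. The map $\rho$.* Here $w=12n$, so Proposition 1 applies with $D=d$. Any two of the $4n$ points $\pm p_i,\pm q_i\in S^2$ are separated by one of the annuli $\tilde N_k$. Since $w>4(m-1)$, inequality (2) shows that they lie in different faces of $\tilde\Gamma$. As $\Gamma$ is connected, the faces of $\Gamma$ which contain the points $p_i,q_i$ are $2n$ distinct open disks.

Let $\hat X$ be the space of marked curves together with one point in each of the $2n$ corresponding faces. The projection $\hat X\to X$ is a locally trivial fibration with contractible fibers. So it has a section, and any two lifts of a map $P\to X$ are homotopic.

Given a point of $\hat X$, the marking can be represented by a homeomorphism which takes $p_i,q_i$ to the chosen points. By Proposition 1, the lines through the $n$ chosen pairs form a point of $Y(\mathcal A)$. This defines a continuous map $\hat\rho:\hat X\to Y(\mathcal A)$. Let $\rho$ be its composition with a section.

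*Step 2. The map $s$.* We apply the construction of §2 to the whole family $\iota$. In each cabling, let $c$ be the midpoint of the prescribed edge in the round metric, and use (1) in the central projection chart at $c$ with orthonormal axes. Since $P$ is compact, the parameters $\varepsilon$ can be chosen independently of the point of $P$. We obtain a continuous family of realizations $\ell_1\cdots\ell_d=0$ of $\mathcal B$, where the $\ell_j$ are linear forms of norm $1$, defined up to sign.

Consider the forms
$$F_t=\ell_1\cdots\ell_d+(x^2+y^2+z^2)\sum_{j<l}t_{jl}\prod_{i\ne j,l}\ell_i .$$
The coefficient of $t_{jl}$ vanishes at all the nodes except $\ell_j=\ell_l=0$, and it does not vanish at that node. Hence the critical values of $F_t|_{S^2}$ near chosen lifts of the nodes are local coordinates at $t=0$.

Set these values equal to zero at the nodes which are kept, and to $\pm\eta$ at the other nodes, with the signs which give the smoothings (iii) and (iv). For small $\eta>0$, the implicit function theorem gives a unique nearby curve of this form. It depends continuously on the point of $P$ and has a natural marking. This defines $s$.

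*Step 3. The composition.* Let $L_i'$ be the bisector of the thin angle between the twins of the $i$-th line. If the cablings (ii) and the smoothings are small enough, then $L_i'$ passes through the faces corresponding to $p_i$ and $q_i$. Indeed, these faces contain the midpoints of the first and the last of the segments into which the other twins cut $L_i'$, counted from the vertex of the angle.

These midpoints define a lift $\hat s:P\to\hat X$ of $s$, and $\hat\rho\circ\hat s=(L_1',\dots,L_n')$. This map is uniformly close to $\iota$ when the cablings (i) are small. Hence $\rho\circ s\simeq\hat\rho\circ\hat s\simeq\iota$. $\square$

**Remark.** The markings are used only to label the faces. Since they define a covering, every finitely presented group embeds in the fundamental group of some rigid isotopy class of unmarked real rational nodal curves. We do not know whether $\rho$ is a homotopy equivalence.
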